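\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EH}{\mathcal E^{\rm H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\sK}{\mathsf K}
\newcommand{\ga}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal stability for 2D attractive Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ bosons in the plane with pair interaction $(N-1)^{-1}L_N^2w(L_Nx)$, we give a necessary and sufficient condition on $L_N$ for stability of the second kind. It covers every smooth, radial, compactly supported $w$, of any sign and size. In particular, stability survives at the critical Gagliardo--Nirenberg coupling $a^*$: if $w\le0$ and $\int w=-a^*$, it holds exactly when $L_N=O(N/\log N)$. If $w\le 0$ and $\int w=-a>-a^*$, it holds exactly when $L_N=O(\sqrt N e^{4\pi N(1/a-1/a^*)})$. The proof determines the binding energy of the untrapped gas up to a constant factor, and its exact asymptotics at the critical coupling.
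\end{abstract}

\maketitle

\section{Introduction}

Let $N$ bosons move in $\R^2$ under an external potential $V\ge0$ and a magnetic vector potential $\bA$. Given an even function $w:\R^2\to\R$ and a sequence $L_N\ge1$, their Hamiltonian is
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big\{(-i\nabla_j+\bA(x_j))^2+V(x_j)\big\}+\frac1{N-1}\sum_{i<j}L_N^2w\big(L_N(x_i-x_j)\big),
\end{equation}
defined as a quadratic form on $L^2_{\rm sym}(\R^{2N})$. The usual choice is $L_N=N^\beta$. The system is \emph{stable of the second kind} if $H_N\ge-CN$ with $C$ independent of $N$.

When $L_N\to\infty$, product states lead to the non-linear Schr\"odinger (NLS) functional with coupling constant $b=\int w$. Stability therefore requires $b\ge-a^*$, where $a^*$ is the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|u\|_2^2\,\|\nabla u\|_2^2\ge\frac{a^*}2\|u\|_4^4 .
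\end{equation}
Product states as narrow as the interaction show that the Hartree functional
\[
\EH[u]=\int|\nabla u|^2+\frac12\iint w(x-y)|u(x)|^2|u(y)|^2\,dx\,dy
\]
must also be non-negative on normalized functions.

Sufficient conditions are known for subcritical attraction, $\int|w_-|<a^*$ with $w_-=\min\{w,0\}$. After the works of Lewin, Nam and Rougerie \cite{LNR16,LNR17}, Nam and Rougerie \cite{NR} proved stability for $\beta<1$. They raised the question of whether there is a natural upper bound on $\beta$. Junge and Visconti \cite{JV} then reached all $\beta>0$, and even $L_N=\exp(N^s)$ with $s<1$. Couplings approaching $a^*$ slowly from below were treated in \cite{LNR18}.

In this paper we remove the restriction on the attraction and find exactly which sequences $L_N$ give a stable system. For instance, the range $\beta<1$ of \cite{NR} remains stable at the endpoint $\int|w_-|=a^*$, and there it is optimal. Below the endpoint the threshold is exponential in $N$, and we locate it up to a constant factor.

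\section{Main result}

Throughout, $V\ge0$ and $\bA$ are continuous. Except in Corollary \ref{cor:tails}, we assume that
\begin{equation}\label{eq:w}
w\ne0\text{ is real, even, bounded and compactly supported.}
\end{equation}
The unscaled, untrapped Hamiltonian and its binding energy are
\[
K_N=T+g\sum_{i<j}w(x_i-x_j),\qquad B_N=-\inf\operatorname{spec}K_N\ge0,
\]
where $T=\sum_j(-\Delta_j)$ and $g=1/(N-1)$. We need two more definitions.

First let $b\le0$. For large $N$ a Neumann series solves $\varphi=1+\frac g{4\pi}\log|\cdot|*(w\varphi)$. Then $-2\Delta\varphi+gw\varphi=0$, and the scattering length $\ga_N$ of $gw$ is defined by $4\pi/\log\ga_N=-g\int w\varphi$. The first terms of the series give
\begin{equation}\label{eq:aN}
\log\ga_N=\frac{4\pi N}{|b|}+O(1)\quad(b<0),\qquad \log\ga_N=\frac{16\pi^2N^2}{I_w}+O(N)\quad(b=0).
\end{equation}
Here $I_w=-\iint w(x)\log|x-y|\,w(y)$, which is positive when $b=0$.

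Next let $b=-a^*$. Write $\hat w(\bk)=\int we^{-i\bk\cdot x}=b+P(\bk)+O(|\bk|^{2m+2})$, with $P\ne0$ a homogeneous polynomial of degree $2m\ge2$. Let $Q>0$ be the radial optimizer of \eqref{eq:GN} with $\|Q\|_2=\|\nabla Q\|_2=1$, and set
\[
\kappa=\frac1{8\pi^2}\int P(\bk)\,|\widehat{Q^2}(\bk)|^2\,d\bk .
\]
Then
\begin{equation}\label{eq:kappa}
\EH[\lambda Q(\lambda\,\cdot)]=\kappa\lambda^{2m+2}+O(\lambda^{2m+4})\qquad(\lambda\to0).
\end{equation}
If $w$ is radial, then $\kappa\neq0$. If $w\le0$, then $m=1$ and $\kappa=\frac18\|\nabla (Q^2)\|_2^2\int|x|^2|w|>0$.

We write $X_N\asymp Y_N$ if $cY_N\le X_N\le CY_N$ for large $N$, with constants $c,C>0$.

\begin{theorem}[\textbf{Optimal stability of 2D Bose gases}]\label{thm:main}\mbox{}\\
Assume \eqref{eq:w}. In each case below, $H_N$ is stable of the second kind \emph{if and only if} $L_N=O(L_N^*)$. The function $u$ ranges over $H^1(\R^2)$, with $\|u\|_2=1$.
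\begin{enumerate}
\item[(i)] If $\EH[u]<0$ for some $u$, then $L_N^*=1$ and $B_N\asymp N$.
\item[(ii)] If $\EH\ge0$ with equality for some $u$, and $\hat w\in L^1$, then $L_N^*=\sqrt N$ and $B_N\asymp1$.
\end{enumerate}
In the remaining cases $\EH[u]>0$ for all $u$, which forces $b\ge-a^*$.
\begin{enumerate}
\item[(iii)] If $b=-a^*$ and $\kappa\ne0$, then $\kappa>0$ and
\[
L_N^*=\Big(\frac N{\log N}\Big)^{\frac12+\frac1{2m}},\qquad B_N=\frac{m+o(1)}{(\kappa N)^{1/m}}\Big(\frac{a^*\log N}{8\pi m(m+1)}\Big)^{1+\frac1m}.
\]
\item[(iv)] If $-a^*<b\le0$, then
\[
L_N^*=\sqrt N\,\ga_N\,e^{-4\pi N/a^*},\qquad B_N\asymp\ga_N^{-2}e^{8\pi N/a^*}.
\]
\item[(v)] If $b>0$, then $B_N=0$ for large $N$, and every sequence $L_N$ is allowed.
\end{enumerate}
\end{theorem}

\begin{proof}[Remarks]\mbox{}\\
\noindent\textbf{1.} If $\int|w_-|\le a^*$, then $\EH[u]>0$ for all $u$, by \eqref{eq:GN} and the strict Cauchy--Schwarz inequality. For $w\le0$ with $\int w=-a$, stability is thus equivalent to
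\begin{equation}\label{eq:attr}
L_N=\begin{cases}O\big(\sqrt N\,e^{4\pi N(1/a-1/a^*)}\big)&\text{if }a<a^*,\\ O(N/\log N)&\text{if }a=a^*,\end{cases}
\end{equation}
and to $L_N=O(1)$ if $a>a^*$. The first line goes beyond \cite{JV} into the exponential (Gross--Pitaevskii) regime. The second concerns a coupling that is excluded in \cite{NR,JV}.

\medskip\noindent\textbf{2.} The list is exhaustive for smooth radial $w$, and also for all $w$ satisfying \eqref{eq:w} and $\int|w_-|\le a^*$. Among smooth compactly supported potentials one case is left open: $w$ is non-radial and changes sign, $\EH>0$, $b=-a^*$ and $\kappa=0$.

Every $m\ge1$ occurs in (iii). Take $\hat w=-a^*+a^*(1-\hat v)^m$, with $v\in C_c^\infty$ a radial probability density.

\medskip\noindent\textbf{3.} The factor $e^{8\pi N/a^*}$ was predicted in \cite{Raj,HS}; see also \cite{BP}. For point interactions, Frank and Seiringer \cite{FS} recently established it up to a factor $e^{o(N)}$, and Li and Wang \cite{LW} obtained bounds of nearly exponential order. Our criterion needs finite-range potentials and a precision $e^{O(1)}$.

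\medskip\noindent\textbf{4.} In cases (ii)--(iv) product states have non-negative energy, so binding is caused by correlations. Heuristically, a critical droplet of width $\ell$ has Hartree energy $\kappa N\ell^{-2m-2}$ and Bogoliubov energy $-\frac{a^*}{4\pi}\ell^{-2}\log\ell$. Minimizing the sum gives (iii). The proof justifies this picture at each scale, with errors comparable to the kinetic energy of a single particle.
\end{proof}

We give two consequences. The first removes the assumption on the support.

\begin{corollary}[\textbf{Stability up to the critical coupling}]\label{cor:tails}\mbox{}\\
Let $w$ be even and locally bounded, with $w_-$ bounded and $0<a:=\int|w_-|\le a^*$. Then \eqref{eq:attr} implies $H_N\ge-CN$.
\end{corollary}

The second shows where NLS theory fails at the critical coupling, where the NLS ground state energy is $\inf V$.

\begin{corollary}[\textbf{Ground state energy at the critical coupling}]\label{cor:energy}\mbox{}\\
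Assume \eqref{eq:w}, $w\le0$ and $\int w=-a^*$. If $L_N\to\infty$ and $L_N\log N/N\to\Lambda\in[0,\infty]$, then
\[
\lim_{N\to\infty}\frac{\inf\operatorname{spec}H_N}N=\inf V-\frac{(a^*\Lambda)^2}{32\pi^2\,\|\nabla (Q^2)\|_2^2\int|x|^2|w|}.
\]
\end{corollary}

\section{Proof}

From now on $N$ is large. Constants $c,C>0$ do not depend on $N$, on the state, or on the lengths $\ell,R$ below. We write $\av A_\Psi=\av{\Psi,A\Psi}$, and $D_R$ is the closed disc of radius $R$ about the origin. After a dilation we may assume $\operatorname{supp}w\subset D_1$.

\emph{In units of $\ell$}, the operator $\ell^2K_N$ becomes $T+g\sum_{i<j}W(x_i-x_j)$ with $W=\ell^2w(\ell\,\cdot)$. The corresponding Hartree functional is $\EH_W$. For a one-body density matrix $\gamma$ of trace one, $\rho$ denotes its density, $t=\Tr(-\Delta\gamma)\ge\|\nabla\sqrt\rho\|_2^2$, and $\EH[\gamma]=t+\frac12\int\rho\,w*\rho$.

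\subsection{Known ingredients}

For $\theta=(y,\lambda)\in\R^2\times(0,\infty)$ put
\[
Q_\theta=\lambda Q(\lambda(\cdot-y)),\qquad h_\theta=-\Delta+\lambda^2-a^*Q_\theta^2 .
\]
The function $Q$ and its derivatives decay exponentially. We use three published facts.
\begin{enumerate}
\item[(Q1)] $h_\theta Q_\theta=0$, and $h_\theta\ge c(\lambda^2-\Delta)$ as forms on $Q_\theta^\perp$ \cite{We}.
\item[(Q2)] On $Q_\theta^\perp$ the form $h_\theta-2a^*Q_\theta^2$ is non-negative. It vanishes exactly on the span of the three derivatives $\partial_\theta Q_\theta$ \cite{We,Kw}.
\item[(Q3)] If $u\ge0$ is normalized and $\lambda^2=\frac{a^*}2\int u^4$, then $\|\nabla u\|_2^2-\lambda^2\ge c\|u^2-Q_{(y,\lambda)}^2\|_2^2$ for some $y$. Up to scaling, this is the stability theorem for \eqref{eq:GN} in \cite[Section 2.3]{CFL}, with $d=2$, $q=4$.
\end{enumerate}
Applying (Q3) to $\sqrt\rho$, we find for each $\gamma$ a parameter $\theta$ with $\lambda^2=\frac{a^*}2\int\rho^2$ and
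\begin{equation}\label{eq:stab}
\Tr(h_\theta\gamma)=t-\lambda^2+\tfrac{a^*}2\|\rho-Q_\theta^2\|_2^2\le C(t-\lambda^2).
\end{equation}

Next we recall the expansion around a condensate \cite{LNSS}, in the centered form of \cite{BPS}. Let $u\in H^2$ be real and normalized, $p=|u\rangle\langle u|$ and $\cN=\sum_jp_j^\perp$. For a bounded, real, symmetric $U(x,y)$ set
\[
\bar U(x)=\int U(x,y)u(y)^2dy,\qquad \tilde U(x,y)=U(x,y)-\bar U(x)-\bar U(y)+\int\bar Uu^2 .
\]
Let $h=-\vartheta\Delta+\bar U-\mu$, with $\mu$ such that $\av{u,hu}=0$. Then
\begin{equation}\label{eq:exc1}
\vartheta T+g\sum_{i<j}U_{ij}=N\Big(\vartheta\|\nabla u\|_2^2+\frac12\int\bar Uu^2\Big)+\sum_jh_j+g\sum_{i<j}\tilde U_{ij}.
\end{equation}
Identify $L^2_{\rm sym}(\R^{2N})$ with the subspace $\{\cN\le N\}$ of the Fock space over $u^\perp$. Since $p_i\tilde U_{ij}p_i=0$, inserting $1=p+p^\perp$ gives
\begin{equation}\label{eq:exc2}
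g\sum_{i<j}\tilde U_{ij}=\frac{N-\cN}{N-1}d\Gamma(\sK)+2\re\big(\varsigma(\cN)\mathbb K\big)+\mathcal C+\frac g2\iint\tilde U(x,y)\,a_x^*a_y^*a_ya_x .
\end{equation}
Here $\sK$ is the operator with kernel $u(x)\tilde U(x,y)u(y)$, and
\[
\mathbb K=\frac12\iint\sK(x,y)a_xa_y,\qquad \mathcal C=2g\re\sum_{i\ne j}p_i^\perp p_j^\perp\tilde U_{ij}p_i^\perp p_j .
\]
Moreover $\varsigma(n)=g\sqrt{(N-n)(N-n-1)}$ for $n<N$, and $\varsigma(n)=0$ otherwise. Thus $|\varsigma(n)-1|\le C(n+1)/N$.

The following variant of an estimate in \cite{NNRT} does not require $\sK$ to be small.

\begin{lemma}[\textbf{Quadratic Hamiltonians}]\label{lem:quad}\mbox{}\\
Let $h\ge c$ and $\sK$ be real self-adjoint operators. Assume that $\sK$ is Hilbert--Schmidt, $\|\sK\|\le1/c$ and $h+2\sK\ge ch$. Then, with $C=C(c)$,
\[
d\Gamma(h+\sK)+\mathbb K+\mathbb K^*\ge-\tfrac14\Tr(\sK h^{-1}\sK)-C\Tr(\sK h^{-3/2}\sK).
\]
\end{lemma}

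\begin{proof}
Approximate $h$ from below by a step function of $h$, and restrict to finitely many real eigenvectors. This reduces the claim to finite dimension. The left side is then a harmonic oscillator with lowest eigenvalue
\[
\tfrac12\Tr\big[(h^2+2h^{1/2}\sK h^{1/2})^{1/2}-h-\sK\big]=\frac1{2\pi}\int_0^\infty\Tr\big[\log(1+A_s)-A_s\big]ds,
\]
where $A_s=2G_s^{1/2}\sK G_s^{1/2}$ and $G_s=h/(h^2+s^2)$. The identity follows from $\sqrt x-\sqrt y=\frac1\pi\int_0^\infty\log\frac{x+s^2}{y+s^2}ds$.

We have $A_s\ge-1+c$ (taking $c<1$), $\|A_s\|\le Cs^{-1/2}$ and $\Tr A_s^2\le4\Tr(\sK G_s^2\sK)$. Hence the integrand is at least $-(2+Cs^{-1/2})\Tr(\sK G_s^2\sK)$. Finally $\int_0^\infty G_s^2ds=\pi/(4h)$ and $\int_0^\infty G_s^2s^{-1/2}ds=Ch^{-3/2}$.
\end{proof}

For $b\le0$ define
\[
\ell_N=\ga_Ne^{-4\pi N/a^*},\qquad R_N=\ga_Ne^{-2\pi N/a^*}.
\]
By \eqref{eq:aN}, $\ell_N\asymp1$ in case (iii), and $cN\le\log\ell_N\le CN^2$ in case (iv).

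Fix a smooth radial cutoff $0\le\zeta\le1$, equal to $1$ on $D_{1/2}$ and supported in $D_{3/4}$. Fix also a smooth radial probability density $v$, supported in $\{\frac14\le|x|\le1\}$ and strictly positive on $\{\frac12\le|x|\le\frac34\}$. Put $v_R=R^{-2}v(\cdot/R)$ and $c_v=\exp\int v\log|x|\in[\frac14,1]$.

\begin{lemma}[\textbf{Scattering}]\label{lem:scat}\mbox{}\\
Let $-a^*\le b\le0$. On $D_{R_N}$ we have $\varphi>0$ and $|\nabla\log\varphi|\le C_0/(N|x|)$. For $8\le R\le R_N$ let $\alpha=4\pi/\log(\ga_N/(c_vR))$. There is an even function $f=f_R$, equal to $1$ outside $D_R$, such that
\begin{equation}\label{eq:f1}
g\int wf=-\alpha,\qquad|{-2}\Delta f+gwf+\alpha v_R|\le\frac{C\log R}{NR}\,v_R .
\end{equation}
On $D_R$ it satisfies
\begin{equation}\label{eq:f2}
-\frac CN\le f-1\le\frac CN\log\frac{2R}{\max\{1,|x|\}},\qquad|\nabla f|\le\frac C{N|x|}\log\frac{2R}{|x|}.
\end{equation}
\end{lemma}

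\begin{proof}
Let $q=4\pi/\log\ga_N$ and $\varphi_0=1-\frac q{4\pi}\log_+|x|$. The integral equation gives
\[
|\varphi-\varphi_0|+(1+|x|)|\nabla(\varphi-\varphi_0)|\le Cg/(1+|x|).
\]
On $D_{R_N}$ we have $\varphi_0\ge cNq$ and $\varphi_0\ge(1+\log_+|x|)^{-1}$. Thus $\varphi=\varphi_0(1+O(1/N))$ there, and the gradient bound follows.

By Newton's theorem, $\psi=\log|\cdot|*v-\log|\cdot|$ is non-negative, vanishes outside $D_1$, and equals $\log(c_v/|x|)$ on $D_{1/4}$. Set
\[
f=1+\frac\alpha{4\pi}\psi(x/R)+\frac\alpha q\,\zeta(x/R)\Big(\varphi-1+\frac q{4\pi}\log|x|\Big).
\]
Then $f=(\alpha/q)\varphi$ on $D_{R/4}$. Outside $D_1$ the last bracket is harmonic and equals $\varphi-\varphi_0$. Since $\alpha\le C/N$ and $\alpha/q\le1+\log R$, the bounds above give \eqref{eq:f1} and \eqref{eq:f2}.
\end{proof}

\subsection{Conditioning on half of the particles}

We first make the positivity of $\EH$ quantitative.

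\begin{lemma}[\textbf{Hartree coercivity}]\label{lem:hartree}\mbox{}\\
In cases (iv) and (v), $\EH[\gamma]\ge ct$. In case (iii), $\EH[\gamma]\ge ct\min\{1,t\}^m$. If in case (iii) $\EH[\gamma]\le\eps t$ with $\eps$ small enough, then $t\le1$ and there is a $\theta=(y,\lambda)$ with
\[
t\le2\lambda^2,\qquad\Tr\big|\gamma-|Q_\theta\rangle\langle Q_\theta|\big|\le C\eps^{1/(4m)}.
\]
\end{lemma}

\begin{proof}
Since $\EH[\gamma]=\EH[\sqrt\rho]+t-\|\nabla\sqrt\rho\|_2^2$, it suffices to prove the lower bounds for pure states $u\ge0$. They are clear for large $t$.

Suppose that $\EH[u_n]\to0$ while $t_n$ tends to a positive finite limit. Then $\|u_n\|_4\not\to0$. After translations, a subsequence converges weakly in $H^1$ to some $u\ne0$ \cite[Theorem 8.10]{LL}. The Brezis--Lieb argument gives $\EH[u_n]=\EH[u]+\EH[u_n-u]+o(1)$. By homogeneity, $\EH[\phi]\ge(1-\|\phi\|_2^2)\|\nabla\phi\|_2^2$ for all $\phi\in H^1$. Hence $\|u\|_2=1$ and $\EH[u]=0$, which is excluded.

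Only small $t$ remain. We have
\begin{equation}\label{eq:HNLS}
\Big|\int\rho\,w*\rho-b\int\rho^2\Big|\le\frac12\int|w(z)|\,\|\rho(\cdot+z)-\rho\|_2^2\,dz\le Ct^{3/2}.
\end{equation}
Together with \eqref{eq:GN}, this settles the case $b>-a^*$.

Let $b=-a^*$, so that $\kappa>0$ by \eqref{eq:kappa}. Take $\theta$ from \eqref{eq:stab} and write $u=\lambda\phi(\lambda(\cdot-y))$. By (Q1) and $\phi\ge0$, the distance $d=\|\phi-Q\|_{H^1}$ satisfies $t-\lambda^2\ge c\lambda^2d^2$. If $t>2\lambda^2$ we conclude by \eqref{eq:HNLS}. Otherwise $d\le C$ and $\|\phi^2-Q^2\|_{H^{1/2}}\le Cd$. Since $|\hat w(\bk)-b|\le C\min\{|\bk|,|\bk|^{2m}\}$,
\begin{align*}
\lambda^{-2}\EH[u]&\ge cd^2+\frac1{8\pi^2}\int(\hat w(\lambda\bk)-b)|\widehat{\phi^2}(\bk)|^2d\bk\\
&\ge cd^2+\tfrac\kappa2\lambda^{2m}-C\lambda^{2m}d-C\lambda d^2\ge\tfrac\kappa4\lambda^{2m}.
\end{align*}
This proves the lower bounds.

If $\EH[\gamma]\le\eps t$, then $t^m\le C\eps$. So \eqref{eq:HNLS} gives $t-\lambda^2\le C\eps^{1/(2m)}t$. By \eqref{eq:stab} and (Q1), $1-\av{Q_\theta,\gamma Q_\theta}\le C\eps^{1/(2m)}$, which implies the last claim.
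\end{proof}

The next lemma combines L\'evy-Leblond's splitting of the particles into two groups \cite{LeLe,Le} with conditioning, the idea behind \cite{BH}.

Let $\Psi\in H^1(\R^{2N})$ be symmetric and normalized, and sample $X=(x_1,\dots,x_N)$ from $|\Psi|^2$. Put $\mu_X=N^{-1}\sum_j\delta_{x_j}$ and $n=\lfloor N/2\rfloor$. Let $\gamma$ be the one-body density matrix of $\Psi(x_1,\dots,x_n,\cdot)$, normalized to trace one. Then $\gamma,\rho,t$ are random, and $\E\gamma$ is the one-body density matrix of $\Psi$. Call an event \emph{negligible} if its probability is $O(N^{-j})$ for every $j$.

\begin{lemma}[\textbf{Conditioning}]\label{lem:cond}\mbox{}\\
For each fixed $k$ and large $N$,
\begin{equation}\label{eq:cond}
N^{-1}\av{K_N}_\Psi\ge\E\big[\EH[\gamma]-N^{-1/4}t\big]-N^{-k}.
\end{equation}
If $\hat w\in L^1$, then also $\av{K_N}_\Psi\ge N\,\E\,\EH[\gamma]-C$.

Outside a negligible event, $|(\rho-\mu_X)(D)|\le CN^{-1/4}$ for all discs and half-planes $D$. The same bound holds for $|\int\bt\,d(\rho-\mu_X)|$, for any fixed bounded $\bt:\R^2\to\R^3$.
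\end{lemma}

\begin{proof}
Let $\mu'$ and $\mu''$ be the empirical measures of $x_1,\dots,x_n$ and of $x_{n+1},\dots,x_{2n}$, and let $\nu=\mu'-\mu''$. Since $\rho=\E[\mu''\,|\,x_1,\dots,x_n]$,
\begin{equation}\label{eq:id}
N^{-1}\av{K_N}_\Psi=\E\,\EH[\gamma]+\frac12\E\int\rho\,w*\nu .
\end{equation}
By symmetry $\nu$ has the law of $n^{-1}\sum_{j\le n}\epsilon_j(\delta_{x_j}-\delta_{x_{n+j}})$, with independent random signs $\epsilon_j$. Let $Y$ map $\R^2$ into the unit ball of a Hilbert space. For fixed $X$, the norm $\|\int Yd\nu\|$ has mean at most $2/\sqrt n$. Flipping one sign changes it by at most $4/n$. The bounded differences inequality gives
\begin{equation}\label{eq:conc}
\mathbb P\Big(\Big\|\int Yd\nu\Big\|>\frac2{\sqrt n}+s\Big)\le e^{-ns^2/8}.
\end{equation}
The kernel of $G=(N^{-k}-\Delta)^{-1}$ is at most $C\log N+C|\log|x||$ on $D_2$. Therefore
\begin{equation}\label{eq:HS}
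\|G^{1/2}wG^{1/2}\|_{\rm HS}\le\|G^{1/2}|w|G^{1/2}\|_{\rm HS}\le C\log N .
\end{equation}
Apply \eqref{eq:conc} to $Y(x)=(C\log N)^{-1}G^{1/2}w(\cdot-x)G^{1/2}$. Outside a negligible event we obtain the operator bound $\pm w*\nu\le N^{-1/4}(N^{-k}-\Delta)$. Since $w*\nu$ is always bounded, \eqref{eq:cond} follows.

For the second claim let $c_\bk=\E e^{i\bk\cdot(x_1-x_2)}=\E[\hat\rho(\bk)\overline{\hat\mu'(\bk)}]$. We have $\E|\hat\mu'|^2=\E|\hat\mu''|^2\le c_\bk+2/n$ and
\[
2c_\bk-\E|\hat\mu'|^2\le\E|\hat\rho|^2\le\E|\hat\mu''|^2 .
\]
Thus $|\E[\hat\rho\,\overline{\hat\nu}]|=|c_\bk-\E|\hat\rho|^2|\le2/n$, which we insert in \eqref{eq:id}.

Discs and half-planes cut out at most $CN^3$ subsets of $N$ points. Use \eqref{eq:conc} at fixed $X$ and a union bound. This shows that $\|\nu\|_*:=\sup_D|\nu(D)|+|\int\bt\,d\nu|$ is at most $N^{-1/4}$ outside a negligible event. To conclude, note that $\|\mu_X-\mu'\|_*\le\|\nu\|_*+C/N$ and $\|\rho-\mu'\|_*\le\E[\|\nu\|_*\,|\,x_1,\dots,x_n]$. Then apply Markov's inequality to the conditional probability of the exceptional event.
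\end{proof}

\subsection{The length scale of a configuration}

Fix $\delta\in(0,1/2)$, small depending on $w$. Let $r(X)$ be the least radius of a closed disc containing at least $\delta N$ of the points $x_j$. This function is symmetric and $1$-Lipschitz. Put
\[
\Omega_\ell=\{X:\ \ell<r(X)<4\ell\}.
\]
For a pair $e=\{i,j\}$ write $|x_e|=|x_i-x_j|$. For distinct pairs, which may share an index, put
\[
S_{ee'}[\Psi]=\int|x_e|^{-3/2}|x_{e'}|^{-1/2}|\Psi|^2 .
\]
We bound these quantities by the vector field method, used for many-particle Hardy inequalities in \cite{HHLT}. No symmetry of $\Psi$ is assumed in the next lemma.

\begin{lemma}[\textbf{Hardy inequalities}]\label{lem:hardy}\mbox{}\\
We have
\begin{equation}\label{eq:unc}
T\ge cN\,r(X)^{-2}.
\end{equation}
Let $-a^*\le b\le0$ and $8\le\ell\le R_N$. In units of $\ell$, put $H=T+g\sum_{i<j}W(x_i-x_j)$. Then for all $\Psi\in H_0^1(\{r>1\})$ and $e\neq e'$,
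\begin{equation}\label{eq:hardy}
0\le S_{ee'}[\Psi]\le C_1\av{H+CN}_\Psi .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\Psi\ne0$ smooth with compact support. Let $F(x)=\zeta(4x)\nabla_x\log\varphi(\ell x)$, so that $|F|\le C_0/(N|x|)$. Put $A_i=\sum_{l\ne i}F(x_i-x_l)$ and
\[
d_i=\|(\nabla_i-A_i)\Psi\|^2,\qquad d_{ee'}=\sum_{i\in e\cup e'}d_i+\frac1N\sum_ld_l .
\]
Write $e=\{i,j\}$ with $i\notin e'$. The field $Z=(x_i-x_j)|x_e|^{-3/2}|x_{e'}|^{-1/2}$ satisfies $\dv_iZ=\frac12|x_e|^{-3/2}|x_{e'}|^{-1/2}$. At most $\delta N$ terms contribute to $A_i$. Integration by parts and H\"older's inequality give
\begin{align*}
\tfrac12S_{ee'}&\le2\|Z\Psi\|\,d_i^{1/2}+2\int|Z||A_i||\Psi|^2\\
&\le2(S_{ee'}S_{e'e})^{1/4}d_i^{1/2}+2C_0(\delta S_{ee'})^{1/3}\Big(\frac1N\sum_{l\ne i}S_{\{i,l\}e'}\Big)^{2/3}.
\end{align*}
Now $N^{-1}\sum_{l\neq i}d_{\{i,l\}e'}\le2d_{ee'}$. So $S=\max_{e\neq e'} S_{ee'}/d_{ee'}$ obeys $S/2\le2\sqrt S+4C_0\delta^{1/3}S$. For small $\delta$ this yields
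\begin{equation}\label{eq:Sd}
S_{ee'}\le64\,d_{ee'}.
\end{equation}
With $F=0$ the same proof needs no condition on the support. Summing that version over $e=\{j,i\}$, $e'=\{j,l\}$ gives $c(\delta N)^3r^{-2}\le N^2T$, which is \eqref{eq:unc}.

For the original $F$, the function $2\dv F+2|F|^2-gW$ vanishes on $D_{1/8}$ and is $O(1/N)$ elsewhere. Expanding the squares $d_i$ gives
\[
\av H_\Psi\ge\sum_id_i-CN\|\Psi\|^2-\sum_{i,j,l\text{ distinct}}\int|F(x_j-x_i)||F(x_j-x_l)||\Psi|^2 .
\]
To bound a term of the last sum, use $|x_e|^{-1}|x_{e'}|^{-1}\le|x_e|^{-3/2}|x_{e'}|^{-1/2}+|x_{e'}|^{-3/2}|x_e|^{-1/2}$ and apply \eqref{eq:Sd} to $\zeta(2(x_j-x_i))\zeta(2(x_j-x_l))\Psi$. The cutoffs select triples of diameter at most $1$. At each $X$ with $r(X)>1$, a given index belongs to at most $3(\delta N)^2$ such ordered triples. The last sum is therefore at most $C\delta^2(\sum_id_i+N\|\Psi\|^2)$, with $C$ independent of $\delta$. For small $\delta$ we get $\av{H+CN}_\Psi\ge\frac12\sum_id_i$, and \eqref{eq:Sd} gives \eqref{eq:hardy}.
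\end{proof}

\subsection{Polynomial scales}

The following is the central estimate. Localizing a median to break translation invariance is an idea of Brooks and Seiringer \cite{BS}. Here the dilations must be handled too.

\begin{lemma}[\textbf{Energy of a critical droplet}]\label{lem:poly}\mbox{}\\
Let $w$ be as in case (iii), and fix $k\ge1$ and $\delta\in(0,1/2)$. Let $N^{1/k}\le\ell\le N^k$ and $0\le\sigma\le(\log N)^2$. For symmetric normalized $\Psi\in H^1_0(\Omega_\ell)$,
\[
\ell^2\Big\langle K_N+\frac\sigma NT\Big\rangle_\Psi\ge\min\Big\{\sqrt N,\ \min_{C^{-1}\le\lambda\le C}\mathcal F(\lambda)\Big\}-C,
\]
where, uniformly in $\ell$ and $\sigma$,
\[
\mathcal F(\lambda)=(\kappa-o(1))N\lambda^{2m+2}\ell^{-2m}+\lambda^2\Big(\sigma-\frac{a^*}{4\pi}\log\ell\Big).
\]
\end{lemma}

\begin{proof}
Work in units of $\ell$, with $H=(1+\sigma/N)T+g\sum_{i<j}W(x_i-x_j)$.

\medskip\noindent\emph{Step 1. Fixing position and width.} The median of each coordinate of the $x_j$ is a $1$-Lipschitz function of $X$. By the IMS formula we can localize both medians at a cost $O(1)$. After a translation they lie in $[-1,1]$. Wherever $\Psi\ne0$, the measure $\mu=\mu_X$ then satisfies
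\begin{equation}\label{eq:tight}
\sup_y\mu(y+D_1)\le\delta\le\sup_y\mu(y+D_4),\qquad\mu(\pm x^{(a)}>1)\le\tfrac12\quad(a=1,2).
\end{equation}
Let $\Theta_0$ be the set of $\theta$ for which $Q_\theta^2$ satisfies \eqref{eq:tight} up to errors $\delta/2$. The first two inequalities bound $\lambda$ and $1/\lambda$, and the last one then bounds $y$. So $\overline{\Theta_0}$ lies in the interior of a compact box $\Theta\subset\R^2\times(0,\infty)$.

Let $\bt(x)=\zeta(x/R_0)(x,|x|^2)\in\R^3$ and $\Xi(\theta)=\int\bt\,Q_\theta^2$. As $R_0\to\infty$, the map $\Xi$ converges in $C^1(\Theta)$ to $(y,|y|^2+c\lambda^{-2})$. Fix $R_0$ so large that $\Xi$ is a diffeomorphism of $\Theta$ onto its image. The map $X\mapsto\int\bt\,d\mu_X$ has Lipschitz constant $CN^{-1/2}$. A second IMS localization, again at a cost $O(1)$, lets us assume that for some $\xi\in\R^3$
\begin{equation}\label{eq:xi}
\Big|\int\bt\,d\mu_X-\xi\Big|\le N^{-1/2}\quad\text{wherever }\Psi\ne0 .
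\end{equation}
If $\xi=\Xi(\theta)$ with $\theta\in\Theta$, we define $\cN$ using $u=Q_\theta$. Put $M=N/(\log N)^3$.

\medskip\noindent\emph{Step 2. States far from the condensate.} Let $\Psi'\in H^1$ be symmetric and normalized. Assume that, outside a negligible event, a sample of $|\Psi'|^2$ differs in at most $\sqrt N$ points from a configuration obeying \eqref{eq:tight} and \eqref{eq:xi}. Assume also that either $\xi\notin\Xi(\Theta)$, or $\xi=\Xi(\theta)$ and $\av\cN_{\Psi'}\ge M/2$. We claim that
\begin{equation}\label{eq:far}
\av{H-T/N}_{\Psi'}\ge\sqrt N .
\end{equation}

Apply Lemma \ref{lem:cond} to $\Psi'$. On an event $\mathcal G$ with negligible complement, $\rho$ satisfies \eqref{eq:tight} and \eqref{eq:xi} up to errors $CN^{-1/4}$. In particular $t\ge c$ on $\mathcal G$. Let $\mathcal A=\{\EH_W[\gamma]>N^{-1/5}t\}$. On $\mathcal A^c$, Lemma \ref{lem:hartree} gives $t\le\ell^2$. It also gives a $\theta'$ such that $t\le2\lambda'^2$ and $\gamma$ is within $CN^{-c}$ of $|Q_{\theta'}\rangle\langle Q_{\theta'}|$ in trace norm.

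On $\mathcal A^c\cap\mathcal G$ it follows that $\theta'\in\Theta_0$, $t\le C$ and $|\Xi(\theta')-\xi|\le CN^{-c}$. If $\xi\notin\Xi(\Theta)$, this event is therefore empty. If $\xi=\Xi(\theta)$, then on this event $|\theta-\theta'|\le CN^{-c}$, and so $\Tr(p^\perp\gamma)\le CN^{-c}$. But $\E\Tr(p^\perp\gamma)\ge M/(2N)$. In both cases $\mathbb P(\mathcal A\cap\mathcal G)\ge M/(4N)$. Since $\EH_W\ge0$, the bound \eqref{eq:cond} with a large exponent gives
\[
N^{-1}\av{H-T/N}_{\Psi'}\ge\E\big[\EH_W[\gamma]-2N^{-1/4}t\big]-N^{-1}\ge\frac{cN^{-1/5}}{(\log N)^3}-CN^{-1/4}.
\]
This proves \eqref{eq:far}. Taking $\Psi'=\Psi$ settles the case $\xi\notin\Xi(\Theta)$. From now on $\xi=\Xi(\theta)$ and $u=Q_\theta$.

\medskip\noindent\emph{Step 3. Restricting the number of excitations.} Put
\[
U(x,y)=W(x-y)+(\bt(x)-\xi)\cdot(\bt(y)-\xi),\qquad H'=(1+\sigma/N)T+g\sum_{i<j}U_{ij}.
\]
Then $H'-H=\frac g2|\sum_j(\bt(x_j)-\xi)|^2+O(1)$. Thus $H'\ge H-C$, while $\av H_\Psi\ge\av{H'}_\Psi-C$ by \eqref{eq:xi}.

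Choose smooth $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Let $\Psi_i=\chi_i(\cN/M)\Psi$. The operator $\mathbb T=\sum_j(h_\theta)_j$ commutes with $\cN$, and $H'$ changes $\cN$ by at most two. By \eqref{eq:HS},
\begin{equation}\label{eq:Wlog}
|W|\le C\log N\,(1-\Delta),
\end{equation}
so $\pm H'\le C\log N\,(\mathbb T+N)$. For $|n-n'|\le2$ we have $1-\sum_i\chi_i(n/M)\chi_i(n'/M)=O(M^{-2})$. The localization error is therefore at most $CM^{-2}\log N\sum_i\av{\mathbb T+N}_{\Psi_i}$, and
\begin{equation}\label{eq:IMSN}
\av{H'}_\Psi\ge\sum_{i=1,2}\av{H'-T/N}_{\Psi_i}-1 .
\end{equation}

By Fourier inversion, $(1-\chi_2)(\cN/M)$ is the integral of
\[
e^{is\cN/M}=\prod_j\big(1+(e^{is/M}-1)p_j^\perp\big)
\]
against a Schwartz function of $s$. In the expanded product, the terms acting on $l$ particles have total norm at most $(|s|N/M)^l/l!$. The contributions of $|s|>N^{1/4}$, and then of $l>\sqrt N$, decay faster than any power of $N$. Up to such an error in $L^2$, the function $\Psi_2$ thus lives on configurations obtained by moving at most $\sqrt N$ points in one that obeys \eqref{eq:tight} and \eqref{eq:xi}.

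If $\|\Psi_2\|\ge N^{-k-1}$, Step 2 applies to $\Psi_2/\|\Psi_2\|$. Otherwise we use $H'-T/N\ge-CN\ell^2$. Either way,
\begin{equation}\label{eq:Psi2}
\av{H'-T/N}_{\Psi_2}\ge\sqrt N\|\Psi_2\|^2-C .
\end{equation}

\medskip\noindent\emph{Step 4. Reduction to a quadratic Hamiltonian.} Use \eqref{eq:exc1}--\eqref{eq:exc2} with $\vartheta=1+(\sigma-1)/N$, and take expectations in $\Psi_1$. The constant term is $N\EH_W[u]+(\sigma-1)\lambda^2$.

Let $\eps=\ell^{-2m}+(\log N)^2/N$. Since $\|W*u^2+a^*u^2\|_\infty\le C\ell^{-2m}$, the difference $h-h_\theta$ is the sum of $O(\eps)\Delta$ and a function of size $O(\eps)$. Its expectation in $u$ is zero. By (Q1) and Cauchy--Schwarz,
\[
h\ge(1-C/\log N)h_\theta-C\eps^2\log N .
\]
Next, $\cN\le C\mathbb T$, and $\cN\le M$ on $\Psi_1$. By \eqref{eq:Wlog} and (Q1),
\[
\mathcal V:=\iint|\tilde U(x,y)|\,\|a_xa_y\Psi_1\|^2\le CM\log N\,\av{\mathbb T}.
\]
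Also $\|\sK\|\le C$ and $\sup_x\int|\tilde U(x,y)|u(y)^2dy\le C$. The quartic term is bounded by $g\mathcal V$, and
\begin{gather*}
|\av{\mathcal C}|\le C(g\mathcal V)^{1/2}\av\cN^{1/2},\qquad |\av{(\varsigma(\cN)-1)\mathbb K}|\le\frac CN\|(\cN+1)\Psi_1\|\,\mathcal V^{1/2},\\
g\,|\av{(1-\cN)d\Gamma(\sK)}|\le\frac{CM}N\av\cN .
\end{gather*}
Each of these four errors is at most $C\av{\mathbb T+1}/\log N$. Put $h'=(1-C/\log N)h_\theta$. In expectation in $\Psi_1$ we have shown that
\begin{equation}\label{eq:red}
H'-T/N\ge N\EH_W[u]+\sigma\lambda^2-CN\ell^{-4m}\log N-C+d\Gamma(h'+\sK)+\mathbb K+\mathbb K^* .
\end{equation}

\medskip\noindent\emph{Step 5. The Bogoliubov energy.} Let $\sK_0$ have kernel $u(x)W(x-y)u(y)$. Then
\[
\sK=p^\perp\sK_0p^\perp+\Pi,\qquad\Pi=\sum_{a=1}^3|(\bt_a-\xi_a)u\rangle\langle(\bt_a-\xi_a)u| .
\]
The matrix $\av{(\bt-\xi)u,\partial_\theta Q_\theta}=\frac12\partial_\theta\Xi$ is invertible. By (Q2), the form $h_\theta-2a^*u^2+2\Pi$ is thus strictly positive on $u^\perp$. It is a relatively compact perturbation of $h_\theta$. So it is at least $ch_\theta$, uniformly for $\theta$ in the compact set $\Theta$. Since $\pm(\sK_0+a^*u^2)\le C\ell^{-2}(1-\Delta)$, Lemma \ref{lem:quad} applies to $h'$ and $\sK$ on $u^\perp$.

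Put $G=(1-\Delta)^{-1}$. The resolvent identity gives $(h_\theta+p)^{-1}\le G+CG^2$ and $(h_\theta+p)^{-2}\le CG^2$. By operator monotonicity, $(h_\theta+p)^{-3/2}\le CG^{3/2}$. The operator $\sK-\sK_0$ has bounded rank and norm. Replacing $\sK$ by $\sK_0$ therefore changes the traces in Lemma \ref{lem:quad} by $O(1)$. With $\phi_y=uW(\cdot-y)$,
\[
\Tr(\sK_0G^s\sK_0)=\frac1{4\pi^2}\iint u(y)^2\frac{|\hat\phi_y(\bk)|^2}{(1+|\bk|^2)^s}\,d\bk\,dy .
\]
For $|\bk|\le\ell$ use $|\hat\phi_y(\bk)|\le a^*u(y)+C(1+|\bk|)/\ell$. For $|\bk|>\ell$ use $\|\phi_y\|_2\le C\ell$. The trace is then bounded for $s=3/2$. For $s=1$ it is at most
\[
\frac{(a^*)^2}{2\pi}\log\ell\int u^4+C=\frac{a^*\lambda^2}\pi\log\ell+C .
\]
As $\log\ell\le k\log N$, the quadratic part of \eqref{eq:red} is at least $-\frac{a^*}{4\pi}\lambda^2\log\ell-C$. By \eqref{eq:kappa} we obtain $\av{H'-T/N}_{\Psi_1}\ge\mathcal F(\lambda)\|\Psi_1\|^2-C$. Together with \eqref{eq:IMSN} and \eqref{eq:Psi2}, this proves the lemma.
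\end{proof}

\subsection{Exponential scales}

At larger scales we replace $w$ by a softer potential, in the spirit of Dyson's lemma \cite{Dy,LY}. This is possible because the ground state almost never has two close pairs at once.

\begin{lemma}[\textbf{Energy of a subcritical droplet}]\label{lem:exp}\mbox{}\\
In case (iv) there is a $k_0$ with the following property. Let $N^{k_0+2}\le\ell\le N\ell_N$ and $s=\log\min\{N,\ell_N/\ell\}$. On symmetric functions in $H_0^1(\Omega_\ell)$,
\[
\ell^2K_N\ge c\max\{s,0\}-C\max\{-s,0\}-C .
\]
\end{lemma}

\begin{proof}
Work in units of $\ell$, with $H$ as in Lemma \ref{lem:hardy}. It suffices to bound the lowest symmetric Dirichlet eigenvalue $E$ of $H$ on the intersection of $\Omega_1$ with an arbitrarily large ball. We may assume $E\le N$. Let $\Psi$ be a real normalized eigenfunction. For bounded Lipschitz $\chi$,
\begin{equation}\label{eq:agmon}
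\av H_{\chi\Psi}=E\|\chi\Psi\|^2+\|\Psi\nabla\chi\|^2 .
\end{equation}
Fix $e\ne e'$ and let $\varrho=\varrho_{ee'}=\max\{|x_e|,|x_{e'}|\}$. Take $\chi=(\varrho+\eta)^{-\beta_0}$, with $\eta>0$ and a fixed $\beta_0\in(0,1)$ such that $4C_1\beta_0^2\le1$. From \eqref{eq:hardy}, \eqref{eq:agmon} and $|\nabla\varrho|^2\le2$ we get
\[
\int\chi^2\varrho^{-2}\Psi^2\le CN\int\chi^2\Psi^2 .
\]
Pointwise, $CN\chi^2\le\frac12\chi^2\varrho^{-2}+C'N^{1+\beta_0}$. Letting $\eta\to0$ gives
\begin{equation}\label{eq:twopairs}
\int\varrho_{ee'}^{-2-2\beta_0}\Psi^2\le CN^2 .
\end{equation}

Put $k_0=4/\beta_0$ and $\eps=N^{-k_0}$. Let $\chi_*$ be the piecewise linear function of $\min_{e\ne e'}\varrho_{ee'}$ that equals $0$ below $\eps$ and $1$ above $2\eps$. For $\Psi_*=\chi_*\Psi$, \eqref{eq:agmon} and \eqref{eq:twopairs} give
\begin{equation}\label{eq:cut}
\av H_{\Psi_*}\le E\|\Psi_*\|^2+CN^6\eps^{2\beta_0}\le E\|\Psi_*\|^2+1 .
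\end{equation}
Let $f(x)=f_R(\ell x)$ with $R=\eps\ell\ge N^2$. Set $J=\prod_{i<j}f(x_i-x_j)$ and $\Phi=\Psi_*/J\in H^1_0(\Omega_1)$.

Both $\Psi_*$ and $\Phi$ equal $\Psi$ where all distances exceed $2\eps$. On $\Omega_1$, for each $e$ there is an $e'\ne e$ with $|x_{e'}|\le8$. By \eqref{eq:hardy}, the probability that some distance is at most $2\eps$ is thus $O(N^5\eps^{3/2})=o(1)$. Wherever $\Psi_*\ne0$, at most one factor of $J$ differs from $1$, so $J\ge1-C/N$. Hence $\|\Psi_*\|$ and $\|\Phi\|$ tend to $1$.

Because only one factor of $J$ is active, no three-body terms appear when we integrate by parts. With Lemma \ref{lem:scat},
\begin{align*}
\av H_{\Psi_*}&=\int J^2|\nabla\Phi|^2+\sum_{i<j}\int\big[f(-2\Delta f+gWf)\big](x_i-x_j)\,\Phi^2\\
&\ge\Big\langle\Big(1-\frac CN\Big)T-\Big(\alpha+\frac C{N^2}\Big)\sum_{i<j}v_\eps(x_i-x_j)\Big\rangle_\Phi .
\end{align*}
The definitions of $\alpha$ and $\ell_N$ give $a^*/\alpha\ge N+\frac{a^*}{4\pi}(k_0\log N+s)$, and $|s|\le\log N$. Put $\sigma=\frac{a^*}{4\pi}(k_0\log N+s)-C'$ with $C'$ a large constant. Then $0\le\sigma\le(\log N)^2$ and
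\[
\av H_{\Psi_*}\ge\frac{1-C/N}{1+\sigma/N}\Big\langle\Big(1+\frac\sigma N\Big)T-a^*g\sum_{i<j}v_\eps(x_i-x_j)\Big\rangle_\Phi .
\]
The potential $-a^*v$ belongs to case (iii). Apply Lemma \ref{lem:poly} to it at the scale $N^{k_0}$. There $\mathcal F(\lambda)\ge\lambda^2(\frac{a^*}{4\pi}s-C')$. Comparison with \eqref{eq:cut} gives the claim.
\end{proof}

\subsection{Trial states}

For the upper bound we use a quasi-free state, as is done for repulsive gases in \cite{ESY,NNRT}.

\begin{lemma}[\textbf{Upper bound}]\label{lem:trial}\mbox{}\\
In cases (iii) and (iv), let $\max\{8,\ell_N\}\le\ell\le N\ell_N$. There is a normalized symmetric $\Psi$, with one-body density at most $CNQ_{(0,1/\ell)}^2$, such that
\[
\av{K_N}_\Psi\le\ell^{-2}\Big(C-\frac{a^*}{4\pi}\log\frac\ell{\ell_N}\Big)+N\Big(\EH[Q_{(0,1/\ell)}]-\frac{1+b/a^*}{\ell^2}\Big).
\]
\end{lemma}

\begin{proof}
Work in units of $\ell$. Take $u=Q$, $U(x,y)=W(x-y)$, $f(x)=f_\ell(\ell x)$ and $\phi=(f-1)/g$. By \eqref{eq:f2}, $\phi$ is bounded in $L^1\cap L^2$. Projecting $\phi(x-y)u(x)u(y)$ onto $u^\perp\otimes u^\perp$ gives a kernel
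\[
\eta(x,y)=\big(\phi(x-y)+\omega(x,y)\big)u(x)u(y).
\]
Here $\omega=\text{const}-\phi*u^2(x)-\phi*u^2(y)$ is uniformly bounded together with its derivatives. Since $\int Wf=-\alpha/g=O(1)$ and $\int|W(z)|f(z)|z|\,dz\le C\ell^{-1}\log\ell$,
\begin{equation}\label{eq:Wf}
\Big|\int Wf\chi\Big|\le C\|\chi\|_{W^{1,\infty}}\quad\text{for all }\chi .
\end{equation}
In particular $\av{\sK,\eta}=\iint W(x-y)u(x)u(y)\eta(x,y)=O(N)$.

Let $\Phi=\mathbb U\,|0\rangle$ be the pure quasi-free state over $u^\perp$ with $\av{a_xa_y}_\Phi=\eta(x,y)$. Its Bogoliubov transformation $\mathbb U$ has kernel $\mathsf k$, where $\sinh\mathsf k\cosh\mathsf k=\eta$. Its one-body density matrix is $\sinh^2\mathsf k\le\eta^2$. With $\mathsf s_x=(\sinh\mathsf k)(\cdot,x)$ we have $\|\mathsf s_x\|_2\le Cu(x)$ and
\[
a_xa_y\Phi=\eta(x,y)\Phi+\Phi_{xy},\qquad\Phi_{xy}=\mathbb U\,a^*(\mathsf s_x)a^*(\mathsf s_y)|0\rangle\perp\Phi .
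\]
Since $\|\mathsf k\|_{\rm HS}\le C$, the usual bound $\mathbb U^*(\cN+1)^j\mathbb U\le C_j(\cN+1)^j$ holds. It gives $\|\cN^j\Phi\|\le C_j$ and $\|\cN^j\Phi_{xy}\|\le C_ju(x)u(y)$.

Let $\Psi$ be the normalized restriction of $\Phi$ to $\{\cN\le N\}$. Its density is at most $CNu^2$. We evaluate \eqref{eq:exc1}--\eqref{eq:exc2} term by term.
\begin{itemize}
\item The linear and cubic terms vanish by parity.
\item The number-preserving one-body terms are at most $\|\nabla_x\eta\|_2^2+C$.
\item The pairing term equals $\av{\sK,\eta}\av{\varsigma(\cN)}_\Phi+O(1)=\av{\sK,\eta}+O(1)$.
\item The quartic term equals $\frac g2\iint W\eta^2+O(1)$.
\end{itemize}
The truncation and normalization are harmless here, by the moment bounds. Indeed $\iint|W|\eta^2$ and $\|\nabla_x\eta\|_2^2$ are bounded by powers of $N$, because $\log\ell\le CN^2$. Adding the constant term gives
\begin{align*}
\ell^2\av{K_N}_\Psi&\le N+\|\nabla_x\eta\|_2^2+\frac1{2g}\iint W\,(u\otimes u+g\eta)^2+C\\
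&\le N+\frac1{2g^2}\int\big(2|\nabla f|^2+gWf^2\big)\Gamma+C,\qquad\Gamma=u^2*u^2 .
\end{align*}
In the second line we integrated by parts in the kinetic term, and used \eqref{eq:Wf} for the term linear in $\omega$.

Now $\Gamma(0)=2/a^*$ and $|\Gamma(z)-\Gamma(0)|\le C|z|^2$. By \eqref{eq:f2}, the contribution of $\Gamma-\Gamma(0)$ is
\[
\frac1{2g}\int W(\Gamma-\Gamma(0))+O(1)=N\big(\EH_W[Q]-1-b/a^*\big)+O(1).
\]
The function $-2\Delta f+gWf$ has integral $-\alpha$ and $L^1$ norm $O(1/N)$. On its support $f=1+O(1/N)$. Thus $\int(2|\nabla f|^2+gWf^2)=-\alpha+O(N^{-2})$. To finish, note that
\[
\frac\alpha{g^2a^*}=N+\frac{a^*}{4\pi}\log\frac\ell{\ell_N}+O(1).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first estimate $B_N$. Case (i) follows from a product state and $K_N\ge-N\|w\|_\infty$.

\medskip\noindent\emph{Case (ii).} Lemma \ref{lem:cond} gives $B_N\le C$. Let $u\ge0$ be a minimizer of $\EH$. It is an eigenfunction of $-\Delta+w*u^2$ with eigenvalue $-\|\nabla u\|_2^2<0$. So it is strictly positive and decays exponentially.

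When $|x|,|y|,|x-y|\to\infty$, we have $\tilde U(x,y)\to-2\|\nabla u\|_2^2$. Hence $\sK\ne0$. Choose a real symmetric $\psi\in H^1$ in $u^\perp\otimes u^\perp$ with $\av{\sK,\psi}<0$. By \eqref{eq:exc1}--\eqref{eq:exc2}, the excitation vector $|0\rangle+s\psi$ has energy at most $-cs+Cs^2$. A small fixed $s>0$ gives $B_N\ge c$.

\medskip\noindent\emph{Case (v).} Localize to $\{r<2\}$ and $\{r>1\}$. By \eqref{eq:unc} the IMS error is at most $CT/N$ on each piece. On the first piece, Lemmas \ref{lem:hartree} and \ref{lem:cond} and \eqref{eq:unc} give $K_N\ge cT-1\ge cT/2$.

Since $b>0$, Poincar\'e's inequality gives a $g_0>0$ with $\int_{D_1}(|\nabla\phi|^2+g_0w|\phi|^2)\ge0$ for all $\phi\in H^1(D_1)$. Apply this to each pair. On $\{r>1\}$ each particle has fewer than $\delta N$ others within distance $1$. So $K_N\ge(1-\delta/g_0)T\ge T/2$ there, if $\delta$ is small. Thus $K_N\ge0$.

\medskip
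In cases (iii) and (iv) we use a dyadic partition of unity in $r$. Its pieces are $\{r<2\ell_1\}$, the sets $\Omega_\ell$ with $\ell=2^j\ell_1\in[\ell_1,\ell_2)$, and $\{r>\ell_2\}$. The IMS errors are $C\ell_1^{-2}$, $C\ell^{-2}$ and $C\ell_2^{-2}$ respectively. On the last piece, \eqref{eq:hardy} gives $K_N\ge-CN\ell_2^{-2}$.

\medskip\noindent\emph{Case (iii).} Take $\ell_1=N^{1/(10m)}$ and $\ell_2\asymp N^2$. The last piece contributes $-CN^{-3}$. By Lemma \ref{lem:hartree}, $\EH[\gamma]-2N^{-1/4}t\ge-CN^{-1/4-1/(4m)}$. On the first piece, \eqref{eq:cond} and \eqref{eq:unc} therefore give
\[
K_N\ge N^{-1/4}\big(T-CN^{1-1/(4m)}\big)\ge cN^{3/4}\ell_1^{-2},
\]
which exceeds the IMS error. On the other pieces use Lemma \ref{lem:poly} with $\sigma=0$, and put $z=\lambda^2/\ell^2$. We obtain
\[
B_N\le\max_{0<z<1}\Big\{\frac{a^*}{8\pi}z\log\frac1z+Cz-(\kappa-o(1))Nz^{m+1}\Big\}+CN^{-3}.
\]
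The maximum is attained at $z^m=(1+o(1))\,a^*\log N/(8\pi m(m+1)\kappa N)$, and it has the asymptotics stated in (iii). Lemma \ref{lem:trial} with $\ell=z^{-1/2}$, together with \eqref{eq:kappa}, gives the matching lower bound on $B_N$.

\medskip\noindent\emph{Case (iv).} Take $\ell_1=N^{k_0+2}$ and $\ell_2\in[N\ell_N/2,N\ell_N]$. On the first piece, Lemmas \ref{lem:hartree} and \ref{lem:cond} with $k$ large give $K_N\ge cT-N^{1-k}\ge cN\ell_1^{-2}$.

On $\Omega_\ell$, subtract the IMS error from the bound of Lemma \ref{lem:exp}. The result is non-negative if $\ell\le c\ell_N$, with $c$ small. Otherwise it is at least $-C\ell^{-2}(1+\log_+(\ell/\ell_N))\ge-C\ell_N^{-2}$. Hence $B_N\le C\ell_N^{-2}$.

Conversely, take for $\ell$ a large fixed multiple of $\ell_N$ in Lemma \ref{lem:trial}. The last term there is $O(N\ell^{-4})$, so $B_N\ge c\ell_N^{-2}$.

\medskip\noindent\emph{From $K_N$ to $H_N$.} The diamagnetic inequality \cite[Theorem 7.21]{LL} and scaling give
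\begin{equation}\label{eq:low}
H_N\ge N\inf V-L_N^2B_N .
\end{equation}
This proves stability in case (v). In cases (i)--(iv) we have $(L_N^*)^2B_N\asymp N$, so $L_N=O(L_N^*)$ is sufficient.

Suppose now that $L_N/L_N^*\to\infty$ along a subsequence, and fix $s>0$. Let $\Psi$ be the modulus of the trial state used above; in case (i) choose it with compact support. Then $\av{K_N}_\Psi\le-cB_N$. The expected number of particles outside $D_{sL_N/2}$ tends to zero, by exponential decay. Indeed $L_N\gg\sqrt N$ in case (ii), and $L_N/\ell\ge N^{1/4}$ in cases (iii) and (iv).

Apply the IMS formula to $K_N+B_N\ge0$, with cutoffs depending on $\max_j|x_j|/(sL_N)$. This gives a real normalized state supported in $(D_{sL_N})^N$, with energy at most $\av{K_N}_\Psi+o(B_N)+C(sL_N)^{-2}$. Rescale it by $L_N$, center it at $x_0$, and multiply by $e^{-i\bA(x_0)\cdot\sum_jx_j}$. We find
\begin{equation}\label{eq:up}
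\inf\operatorname{spec}H_N\le L_N^2\big(\av{K_N}_\Psi+o(B_N)\big)+\frac C{s^2}+N\sup_{x_0+D_s}\big(V+|\bA-\bA(x_0)|^2\big).
\end{equation}
Since $L_N^2B_N/N\to\infty$, stability fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Write $B_N(w)$ to show the dependence on the potential. Let $w^*$ be the symmetric decreasing rearrangement of $|w_-|$, and let $\phi$ be the indicator function of a centered disc. Drop the positive part of $w$. By Trotter's formula and the Brascamp--Lieb--Luttinger inequality \cite{BLL}, $\av{\phi^{\otimes N},e^{-sK_N}\phi^{\otimes N}}$ does not decrease when $w_-$ is replaced by $-w^*$. The semigroup preserves positivity, so $B_N$ is the supremum over $\phi$ of the growth rates as $s\to\infty$. Thus $B_N(w)\le B_N(-w^*)$.

Put $w_0=-\frac a\pi\mathbf 1_{D_1}$. The layer cake formula gives $-w^*=\int R^{-2}w_0(\cdot/R)\,d\varpi(R)$, with a probability measure $\varpi$ such that $\int R^{-2}d\varpi=\pi\|w_-\|_\infty/a$. By convexity and scaling,
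\[
B_N(w)\le\frac\pi a\|w_-\|_\infty B_N(w_0).
\]
Now apply Theorem \ref{thm:main} to $w_0$, and use \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
The lower bound is \eqref{eq:low}, combined with (iii) for $m=1$. If $\Lambda>0$, we still have $L_N/\ell\ge N^{1/4}$. So \eqref{eq:up} holds, with $\av{K_N}_\Psi=-(1+o(1))B_N$. Let $N\to\infty$, then $s\to0$, and optimize over $x_0$.

If $\Lambda=0$, use product states built from $e^{-i\bA(x_0)\cdot x}\zeta(x-x_0)Q_{(x_0,\lambda)}(x)$. Let $N\to\infty$, then $\lambda\to\infty$, and optimize over $x_0$.
\end{proof}

\end{document}
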